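\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\OPT}{{\hbox{\sc opt}}}
\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A Polylogarithmic Competitive Ratio for\\
Reordering Buffer Management with Asymmetric Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In reordering buffer management (RBM), a buffer holding up to $k$ items is
used to rearrange a stream of colored items, and switching the output from
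color $u$ to color $v$ costs $d(u,v)$. The known guarantees require that the
costs be symmetric or depend only on the new color. Two of the standard
applications, paint shops and rotating disks, satisfy neither condition.

We give the first polylogarithmic guarantee that assumes only the triangle
inequality. It is a randomized online algorithm that uses no extra buffer
space and is $\log^{O(1)}(nk\Delta)$-competitive. Here $n$ is the number of
colors, and $\Delta$ is the ratio between the most and the least expensive
round trips between two colors. For bounded $\Delta$, which includes disk
scheduling with rotational latency, we show that the optimal competitive ratio
is $\Theta(\log k)$. The upper bound is deterministic and runs in polynomial
time. The lower bound holds for randomized algorithms, and is exponentially
larger than the $\Theta(\log\log k)$ ratio for uniform costs.
\end{abstract}

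\section{Introduction}

\paragraph{Problem statement and motivation.}
Items arrive one by one, each carrying a color from a set $V$ of $n\ge 2$
colors. They wait in a buffer of size $k$. Whenever $k$ items are waiting, one
of them must be output before the next one is revealed, and at the end the
buffer is emptied. Consecutive output items of colors $u$ and $v$ incur a cost
of $d(u,v)\ge 0$, and the total cost is to be minimized. The function $d$ is
known in advance, vanishes on the diagonal, and obeys the triangle inequality.
It need not be symmetric, and it may vanish elsewhere. The {\em round trip}
between distinct colors $u,v$ is $d(u,v)+d(v,u)$. Colors with a free round
trip can be merged, so we assume that round trips are positive, and we let
$\Delta$ be the ratio of the largest to the smallest. An online algorithm is
$\rho$-competitive if on every fixed input its expected cost is at most $\rho$
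times that of an optimal offline solution $\OPT$, plus a constant depending
only on $k$ and $d$.

The model is due to R\"acke, Sohler, and Westermann~\cite{RSW02}. Its uniform
case, where every change costs $1$, is understood up to constant factors:
Avigdor-Elgrabli and Rabani gave an $O(1)$-approximation~\cite{AR13a} and an
optimal randomized online algorithm~\cite{AR13b}. The first of these papers
closes by raising the question of more general costs. In applications such
costs are often asymmetric. Going from white paint to black takes less cleaning
than going back. A disk head reaches the next sector at once, but it needs
almost a full rotation to reach the previous one.

Asymmetry changes the problem considerably. With symmetric costs, an algorithm
that moves ahead of $\OPT$, or in a wrong direction, can retrace its steps at
the same price. With asymmetric costs, even a free move may be very expensive
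to undo. For example, let $V=\{1,\dots,n\}$, let increasing the color be free,
and let decreasing it cost $1$. The input $2,1,4,3,\dots$ costs $\Omega(n)$ as
it stands, and costs nothing with a buffer of size $2$.

\paragraph{Our results.}
Our main result is a randomized $O(\log^{19}(nk\Delta))$-competitive algorithm
for arbitrary asymmetric costs (Corollary~\ref{cor: main}). It uses a buffer of
the same size as $\OPT$. To our knowledge, no nontrivial guarantee was known in
this generality. We also give a deterministic polynomial time
$O(\Delta\log k)$-competitive algorithm (Theorem~\ref{thm: bounded}), and a
lower bound of $\Omega(\log k)$ for randomized algorithms that holds with
$\Delta=2$ (Theorem~\ref{thm: lower}). This settles the case of bounded
$\Delta$, the directed counterpart of uniform costs. It includes the disk model
of~\cite{ABZ02}, because there a round trip takes a positive whole number of
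rotations, and at most $2s+2$ of them if a full seek takes $s$ rotations. The
general result is less complete. Its exponent is far from the lower bound, and
the algorithm does not run in polynomial time.

Both algorithms rest on one observation. Suppose that we serve an item which
$\OPT$ will hold for a long time. This frees a slot, so we can afford to lag
one more item behind $\OPT$, and the lag acts as lookahead. We arrange that
every expensive mistake can be converted into a multiplicative increase of the
lag. The number of mistakes is then polylogarithmic. The main difficulty is
that mistakes occur at many cost scales. We handle them recursively, and the
recursion is too deep to lose even a constant factor at each level. The
algorithm must therefore delegate to its recursive calls only $1+o(1)$ times
the cost of $\OPT$, although it knows neither where $\OPT$ is nor how large its
own lag is. We first achieve this with polylogarithmically many bits of advice
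per call. We then remove the advice by online learning, losing another factor
of $1+o(1)$.

\paragraph{Previous work.}
For uniform costs, the $O(\log^2 k)$ ratio of~\cite{RSW02} was eventually
improved to $O(\sqrt{\log k})$ by Adamaszek et al.~\cite{ACER11}. They also
proved lower bounds of $\Omega(\sqrt{\log k/\log\log k})$ for deterministic and
$\Omega(\log\log k)$ for randomized algorithms, and the latter was matched
in~\cite{AR13b}. Costs that depend on the new color are treated
in~\cite{EW05,AIMR15}; up to an additive constant they are equivalent to a
symmetric star metric. The line metric, which models a disk without rotational
latency, is studied in~\cite{KP06,GS07}. For general symmetric costs, Englert,
R\"acke, and Westermann~\cite{ERW10} obtained a ratio of $O(\log^2k\log n)$
through tree embeddings. This was improved to $O(\log k\log n)$
in~\cite{ER17}. Kohler and R\"acke~\cite{KR17} gave a deterministic
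$O(\log\Delta+\min\{\log n,\log k\})$-competitive algorithm, which on symmetric
instances is better than ours. Andrews, Bender, and Zhang~\cite{ABZ02} studied
disk scheduling as an asymmetric traveling salesman problem. Their
approximation guarantees concern a batch of requests given in advance.

We borrow several tools. Directed low-diameter decompositions are due to
Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22} (see~\cite{BFHL25} for
better bounds), and they are applied recursively to order the vertices of a
digraph in~\cite{AHW25}. The idea of serving a buffer along a long directed
path appears in~\cite{ABZ02}. Combining online algorithms with a loss of
$1+\epsilon$ is due to Blum and Burch~\cite{BB00}, and we use the sampling rule
of~\cite{GVW10}.

\section{The Algorithm}

An output order is feasible iff each item overtakes at most $k-1$ earlier
items. We assume that $\OPT$ outputs the items of each color in their order of
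arrival. We view an online algorithm as a server that moves among the colors
and may serve any item that has arrived, provided that at most $k-1$ items are
unserved when the next one arrives. Outputting the items in the order of
service, as outputs become due, is feasible and costs at most the distance
traveled.

In this section and the next, we scale $d$ so that the smallest round trip is
$3$. Put
$$
N=8nk^3\lceil\Delta\rceil,\qquad L=\lceil C\log_2(nk\Delta)\rceil,\qquad
\beta=L^{-9},\qquad \Lambda=2L^3,
$$
where the constant $C$ is large enough that $L\ge 200$ and $N\le 2^{L/4}$. We
begin with the decomposition of~\cite{BNW22}. We include a proof because we
need zero lengths and no additive error.

\begin{proposition}\label{pr: ldd}
For every $D>0$, every set of colors has a random ordered partition such that
$d(x,y)\le D$ whenever $x,y$ are in the same part, and for all $x,y$ the part
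of $y$ precedes the part of $x$ with probability $O(\log^2 n)\cdot d(x,y)/D$.
\end{proposition}

\begin{proof}
Let $X$ be the set of colors that remain. Suppose that $d(u,v)>D$ for some
$u,v\in X$. The sets $\{x\in X: d(u,x)\le D/2\}$ and $\{x\in X: d(x,v)\le D/2\}$
are disjoint, so one of them has at most $|X|/2$ colors. Say it is the second.
Draw $\rho\in[0,D/2]$ with density proportional to $e^{-\theta\rho}$, where
$\theta=2\ln n/D$. Remove $S=\{x\in X: d(x,v)\le\rho\}$, place it before the
rest of $X$, and partition it recursively. The other case is symmetric, with
$S$ placed after the rest of $X$. When no such $u,v$ remain, $X$ is a part.

The density at $r$ equals $\theta(\Pr[\rho\ge r]+\frac1{n-1})$. The removal
described above reverses $x,y\in X$ only if $d(y,v)\le\rho<d(y,v)+d(x,y)$. This
has probability at most $\theta\, d(x,y)(\Pr[y\in S]+\frac1{n-1})$. There are
at most $n-1$ removals, and the pair stops being contained in $X$ only once, so
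the total is at most $2\theta\, d(x,y)$. The depth of the recursion is
$O(\log n)$.
\end{proof}

Apply Proposition~\ref{pr: ldd} recursively, with $D=2^{L-1},\dots,2,1$. The
result is an ordered tree whose root $V$ is at level $L$ and whose level $0$
nodes are single colors. Attach the items as leaves below their colors, in
order of arrival. We call the nodes {\em clusters}, and write $K\subseteq K'$
if $K$ is in the subtree of $K'$. The {\em scale} of a level $i$ cluster $K$ is
$D(K)=2^i$, and the scale of a leaf is $0$. Distances within $K$ are at most
$D(K)$. Every item is {\em before}, {\em in}, or {\em after} a given cluster.
Writing $\wedge$ for the lowest common ancestor, define the penalized cost of
an arc between two items by
$$
c(y,z)=\begin{cases} d(y,z) & \text{if $z$ is after $y$,}\\
d(y,z)+4D(y\wedge z) & \text{otherwise.}\end{cases}
$$
This cost obeys the triangle inequality: if $z$ is before $y$, then every walk
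from $y$ to $z$ has a backward arc whose ends meet at the level of $y\wedge z$
or higher. If $y,z$ have different colors, then by Proposition~\ref{pr: ldd}
each level adds $O(\log^2n)\cdot d(y,z)$ in expectation. Hence
\begin{equation}\label{eq: stretch}
E[c(y,z)]=O(L^3)\cdot d(y,z).
\end{equation}
This also holds if $y,z$ have the same color and $y$ arrives first. A {\em
path} is a sequence of distinct items. In this section and the next, the cost
of a path is measured by $c$, and the cost of an algorithm by $d$.

\begin{definition}
A cluster $K$ other than a leaf is {\em heavy} for a path $\Gamma$ if the arcs
of $\Gamma$ with both ends in $K$ cost at least $4D(K)$ in total. The {\em
units} of $\Gamma$ are its maximal heavy clusters, and its items that lie in no
heavy cluster.
\end{definition}

\begin{proposition}\label{pr: order}
If no proper ancestor of $K$ is heavy for $\Gamma$, then $\Gamma$ visits its
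items before $K$ first, then those in $K$, and then those after $K$.
\end{proposition}

\begin{proof}
An arc $(y,z)$ that violates this order goes backward, and $y\wedge z$ is a
proper ancestor of $K$. This arc alone makes $y\wedge z$ heavy.
\end{proof}

The recursion is carried out for the following problem.

\begin{definition}
A {\em tracking instance} is an online sequence of item arrivals and {\em
demands}. Before the event that follows the $t$-th demand, the algorithm must
have served at least $t$ items. A {\em witness} is a path $r_1,\dots,r_T$ with
one item per demand, such that $r_t$ arrives before the $t$-th demand. Once a
witness is fixed, its items are {\em real} and all other items are {\em
spurious}.
\end{definition}

Our main result is the following theorem.

\begin{theorem}\label{thm: main}
For every level $i$ cluster $Q$ there is a randomized online algorithm with the
following property. On every tracking instance that has at most $N$ items, all
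in $Q$, and a witness of cost at most $\beta 2^i$, it meets all the demands at
an expected cost of $O(L^7)\cdot 2^i$, starting from any color of $Q$.
\end{theorem}

\begin{corollary}\label{cor: main}
There is a randomized $O(\log^{19}(nk\Delta))$-competitive algorithm for
reordering buffer management with asymmetric costs.
\end{corollary}

\begin{proof}
We may assume that the input has no monochromatic run longer than $k$. Indeed,
simulate the algorithm on the input with every run cut to its first $k$ items.
Cutting does not increase the optimum. If a run reaches length $k$, the
simulation serves one of its items before the next arrival. Once it serves an
item of the current run, we stay at this color and serve the rest of the run
upon arrival. When the run ends we catch up with the simulation. This adds no
cost.

During $\ell$ consecutive outputs of one color, at least $\ell-k$ items arrive,
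and at most $k-1$ of them have another color. So now $\ell\le 3k^2$. Thus any
$3k^2n+1$ consecutive outputs leave some color and return to it, at a cost of
at least $3$. Split the input into epochs of $N$ items. During a complete epoch
$\OPT$ pays $\Omega(k\Delta)$, so we can afford to empty the buffer after each
epoch.

Turn an epoch into a tracking instance by placing a demand after each of its
arrivals from the $k$-th on. The items of the epoch, in the order in which
$\OPT$ outputs them, provide a witness. By~\eqref{eq: stretch}, its expected
cost is $O(L^3)$ times the cost of $\OPT$ during the epoch. Maintain the least
$i$ such that $2^i\ge 3\Delta$ and the instance so far has a witness of cost at
most $\beta 2^i$. Every path costs at most $30\Delta N\le\beta 2^L$, so
$i\le L$. Level $i$ has a single cluster, and we run its algorithm, replaying
the epoch from the beginning whenever $i$ increases. The costs form a geometric
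series. Their sum is $O(L^7\Delta)$ plus $O(L^7/\beta)$ times the cost of the
witness. The first term is charged to $\OPT$ in a complete epoch, and to the
additive constant in the last one.
\end{proof}

We now describe the algorithm of Theorem~\ref{thm: main}. From here on we only
consider clusters in the subtree of $Q$. Put
$$
b=\beta 2^i,\qquad B=400\cdot 2^i,\qquad \smax=20\Lambda b=40\cdot 2^i/L^6 .
$$
The algorithm simulates a finite family of deterministic {\em scripts}, and
follows one of them at a time. A script {\em takes} items. An item is {\em
pending} if it has arrived and has not been taken, and $\tau$ denotes the
number of items taken so far. A script works in phases, each with an integer
{\em tolerance} $w\ge 0$. Within a phase it keeps a cluster $P$, called its
{\em position}, and a {\em counter} $\sigma$. It has four operations.

\paragraph{Sweeps.}
To sweep a cluster $K$ with budget $\ell$, take a path with the largest
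possible number of pending items of $K$, subject to a cost of at most $\ell$.
Unless stated otherwise the budget is $4D(K)$.

\paragraph{Calls.}
To open a call on $K$, sweep $K$ and start a new tracking instance. Its items
are those that arrive in $K$ from now on, until the call is closed. Its demands
are those that the script passes to it. At most one call is open at a time. The
script takes nothing while a call is open, and never learns how the demands of
the call are met.

\paragraph{Advancing the counter.}
Suppose that the counter grows from $\sigma$ to $\sigma'$. If $\sigma'>\smax$,
the script {\em aborts}. Otherwise, the counter {\em signals} the largest level
$j\ge 0$ such that $(\sigma,\sigma']$ contains a multiple of $2^j$, if there is
one. Notice that $2^j\le\smax<2^i$.

\paragraph{Blocks.}
Introduce a starting point $o$, regarded as an additional last child of $P$ (or
as $P$ itself, if $P$ is a leaf). If $z$ is after $P$, let $c(o,z)$ be the
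least distance from a color of $P$ to $z$. Otherwise, put
$c(o,z)=5D(P\wedge z)$. If $P$ is undefined, then $o$ is before all clusters
and $c(o,z)=0$. Proposition~\ref{pr: order} remains true for paths that start
at $o$. Put $\pi=4b/(w+1)$. The {\em plan} is a path $o\Gamma$, where $\Gamma$
consists of pending items, that maximizes
$$
\pi\cdot|\Gamma|-c(o\Gamma).
$$
Go along $\Gamma$ and toss a coin for each item, with heads probability
$1/(4w+1)$, until the first heads. (If there is none, abort.) That item is the
{\em pivot}. Let $E$ be the unit of the plan that contains the pivot. The {\em
block} is the prefix of the plan that ends with its last item in $E$.

\medskip
A script is specified by a {\em schedule} and a {\em tape}. The schedule is a
list of at most $L^2$ pairs $(t,w)\in\{1,\dots,N\}\times\{0,\dots,N\}$, where
the values of $t$ are non-decreasing and start from $1$. The tape holds, for
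each $w$, the outcomes of $N$ tosses of the corresponding coin. Ties are broken
by a fixed rule. At the $t$-th demand, the script executes these steps in order.
\begin{enumerate}
\setcounter{enumi}{-1}
\item\label{it: phase} For each pair $(t,w)$ in the schedule, start a phase.
Close the open call, if any, and sweep $Q$ twice with budget $B$. Set the
tolerance to $w$, set $\sigma=0$, and make $P$ undefined.
\item\label{it: call} If $\tau<t$ and a call on $K$ is open, put $m=t-\tau$ and
execute the first case that applies.
\begin{enumerate}
\item\label{it: dry} If no path of cost at most $4D(K)$ contains $m+w$ items of
the call, close the call, sweep $K$, and set $P=K$.
\item\label{it: complete} If the instance of the call, with the current demand
added, has no witness of cost at most $\beta D(K)$, close the call and declare
it {\em completed}. Advance the counter by $\Lambda\beta D(K)$. If it signals a
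level above that of $K$, replace $K$ by its ancestor at that level. Open a call
on $K$.
\item\label{it: pass} Otherwise, pass the demand to the call.
\end{enumerate}
\item\label{it: block} If $\tau<t$ and no call is open, take a block and
advance the counter by $\Lambda$ times its cost. If a level is signaled, open a
call on the cluster of that level that contains the pivot. Otherwise, let $P$
be the pivot.
\end{enumerate}
If $E$ is not a leaf, then the block costs at least $4D(E)$, so a call is
opened on a proper ancestor of $E$.

Finally, we say which script the algorithm follows. The initial weight of a
script is its probability when the schedule is uniformly random and the tape is
filled by independent tosses. Its {\em loss} at a demand is the sum of $D(K)$
over the calls that it opens at this demand. At each demand we simulate all the
scripts, and multiply each weight by $e^{-\eta\cdot\mathrm{loss}}$, where
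$\eta=L^4/2^i$, or by $0$ if the script aborts. We keep the current script with
probability equal to its multiplier. Otherwise, and at the first demand, we
draw a script in proportion to the new weights. To follow a script, we serve
the items that it takes, in order. On its open call we run the algorithm of $K$
recursively, with fresh randomness, and afterwards return to the last item
taken. When we draw a script, we replay all the items that it has taken and its
open call. This completes the definition of the algorithm.

\section{Analysis}

In this section we prove Theorem~\ref{thm: main}. We begin with properties that
every script has until it aborts.

\begin{claim}\label{cl: any}
(i) After the $t$-th demand, $\tau$ plus the number of demands passed to the
open call is at least $t$.
(ii) In each phase, the calls that are not completed have total scale at most
$L\smax$.
(iii) The items taken in steps~\ref{it: call} and~\ref{it: block} of a phase
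form a path of cost at most $B$. While a call on $K$ is open, the last item
taken is in $K$.
\end{claim}

\begin{proof}
We prove (i) by induction, together with the fact that $\tau\ge t$ whenever a
call is opened. By this fact, the demand considered in step~\ref{it: call} is
the $m$-th demand of the call. If a call is closed after receiving $m-1\ge 1$
demands, then case~\ref{it: dry} did not apply at the last of them. So the next
sweep takes at least $m-1$ items, and $\tau\ge t-1$. In case~\ref{it: complete}
the sweep takes at least $m$ items. A block takes at least one item.

For (ii), a call that is not completed is the last in a series of calls on one
cluster, and each series begins with a signal of that cluster's level. Level
$j$ is signaled at most $\smax/2^j$ times, and at most $L$ levels are signaled.

For (iii), the completed calls have total scale at most
$\smax/(\Lambda\beta)=20\cdot 2^i$, so all the calls of the phase have total
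scale at most $21\cdot 2^i$. A block ends in $E$, and the calls that follow it
are on a nested increasing sequence of clusters that contain $E$. This gives
the second assertion. A call on $K$ accounts for at most two sweeps, each
costing at most $9D(K)$ with the arc that leads to it. It also accounts for at
most $D(K)$ when $o$ is replaced by the last item taken in the next block. The
blocks cost at most $\smax/\Lambda\le 2^i$. The total is at most
$(19\cdot 21+1)2^i=B$.
\end{proof}

Fix a witness $R=(r_1,\dots,r_T)$ of cost at most $b$.

\begin{claim}\label{cl: sweep}
(i) Suppose that the real items of $K$ form a path whose cost is within the
budget of a sweep of $K$. Then the number of real items that the sweep leaves
pending in $K$ is at most the number of spurious items that it takes.
(ii) Suppose that a path of cost at most $B$ contains $g$ spurious items that
have arrived, none of which had been taken at some earlier moment. Then after
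two sweeps of $Q$ with budget $B$, at least $g/2$ spurious items have been taken
since that moment.
\end{claim}

\begin{proof}
Part (i) holds because the pending real items of $K$ are a candidate for the
sweep. For (ii), let $a_0$ be the number of the $g$ items that were taken before
the sweeps, and let $a_1,a_2$ be the numbers of spurious items taken by the two
sweeps. The second sweep takes at least $g-a_0-a_1$ items, and by (i) at most
$a_1$ of them are real. So $a_0+2a_1+a_2\ge g$.
\end{proof}

For a given phase, let $W$ be the number of spurious items taken up to and
including its two initial sweeps. Call the other spurious items {\em fresh}.
The phase is {\em calm} as long as no path of cost at most $B$ contains more
than $w$ fresh items that have arrived. For every tape we define its {\em good
schedule}, by running the script and adding pairs as we go. We start a phase at
the first demand, and whenever we are about to enter step~\ref{it: call} in a
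phase that is not calm. We always choose $w=\lfloor W/L\rfloor$.

By Claim~\ref{cl: sweep}(ii), from one phase to the next $W$ grows by at least
$(w+1)/2\ge (W+1)/(2L)$. As $W\le N$, there are at most
$1+4L\ln(N+1)\le L^2$ phases, so this is a legal schedule.

We now fix one phase of a script with a good schedule. It is calm whenever it
executes steps~\ref{it: call} and~\ref{it: block}. Put $h=1+(L-5)w$. A block is
{\em lucky} if its pivot is real and is among the first $h$ items of the plan.
We analyze the phase as long as its blocks are lucky.

Call a cluster {\em free} if it is not contained in a cluster that is heavy for
$R$. By Proposition~\ref{pr: order}, the real items of a free cluster $K$ are
consecutive on $R$, and they form a path of cost at most $4D(K)$. The heavy
units $U$ of $R$ satisfy
\begin{equation}\label{eq: units}
\sum_U D(U)\le b/4 .
\end{equation}
For a real item $r$, let $x(r)$ be the cost of $R$ up to $r$. When a block is
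about to be taken, $P$ is undefined or contains the previous pivot. We define
the {\em passed} items and two numbers $\xi,u$ as follows.
\begin{itemize}
\item If $P$ is undefined, then no item is passed, and $\xi=u=0$.
\item If $P$ is free, then the items in or before $P$ are passed, $\xi=x(r)$
for the last item $r$ of $R$ in $P$, and $u=0$.
\item If $P\subseteq U$ for a heavy unit $U$ of $R$, then the items before $U$
are passed, $\xi=x(r)$ for the first item $r$ of $R$ in $U$, and $u=D(U)$.
\end{itemize}
Let $X$ be a subsequence of $R$ that has no passed items and ends at $r'$. Then
\begin{equation}\label{eq: compare}
c(oX)\le 5u+x(r')-\xi .
\end{equation}
To see this, it suffices to check the first item $z$ of $X$. In the first case
$c(o,z)=0$. In the other two, $z$ does not precede $r$ on $R$. In the second
case $c(o,z)\le d(r,z)$. In the third, $c(o,z)\le 5u$ if $z$ is in $U$, and
$c(o,z)\le u+d(r,z)$ otherwise.

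Let $\lambda$ be the number of passed real items that are pending. We will
prove that the following holds before every block:
\begin{equation}\label{eq: invariant}
\text{all the passed real items have arrived, and }\lambda\le 3w.
\end{equation}
When a block is taken at the $t$-th demand we have $\tau=t-1$, and at least $W$
of the items taken are spurious. Therefore,
\begin{equation}\label{eq: lag}
\text{at least $W+1$ of the items $r_1,\dots,r_t$ are pending.}
\end{equation}
This is the lag that serves as lookahead.

\begin{claim}\label{cl: plan}
If~\eqref{eq: invariant} holds, then the plan has at least $h$ items, and at
most $w$ of its items are spurious.
\end{claim}

\begin{proof}
Let $X$ consist of all the pending real items that are not passed. By the
optimality of the plan, \eqref{eq: units}, and~\eqref{eq: compare},
$$
c(o\Gamma)-\pi|\Gamma|\le \tfrac94 b-\pi|X| .
$$
As $\frac94 b/\pi<w+1$, we get from~\eqref{eq: lag} that
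$|\Gamma|\ge|X|-w\ge W+1-4w\ge h$. Let $s$ be the number of spurious items on
$\Gamma$. We can split $\Gamma$ into at most $1+c(o\Gamma)/B$ paths of cost at
most $B$, so $s\le w(1+c(o\Gamma)/B)$. Also, $|\Gamma|\le|X|+3w+s$. Hence
$c(o\Gamma)\le\frac94 b+12b+4b(1+c(o\Gamma)/B)$. This implies $c(o\Gamma)\le B$,
and so $s\le w$.
\end{proof}

Consider a lucky block. Let $E$ be the unit of the plan and let $F$ be the unit
of $R$ that contain the pivot. These two clusters are nested. We distinguish
three types of blocks.
\begin{itemize}
\item The block is {\em covering} if $F\subseteq E$. We let $\xi'=x(r)$ for the
last item $r$ of $R$ in $E$, and we let $\lambda'$ count the real items in or
before $E$ that are pending after the block. Put $u'=0$.
\item The block is {\em entering} if $E\subsetneq F$ and $o$ is not in $F$. We
let $\xi'=x(r)$ for the first item $r$ of $R$ in $F$, and we let $\lambda'$
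count the real items before $F$ that are pending after the block. Put $u'=D(F)$.
\item The block is {\em inner} if $E\subsetneq F$ and $P\subseteq F$. Put
$\xi'=\xi$ and $\lambda'=\lambda$.
\end{itemize}

\begin{claim}\label{cl: block}
An inner block costs at most $4D(F)$. A covering or entering block of cost
$\ell$ with $s$ spurious items satisfies
\begin{equation}\label{eq: block}
\tfrac34\ell+\pi(\lambda'-\lambda)\le \xi'-\xi+5u+5u'+\pi s .
\end{equation}
\end{claim}

\begin{proof}
Proposition~\ref{pr: order} applies to the larger of $E$ and $F$, both for $R$
and for the plan.

Suppose that the block is covering. Write $\Gamma=\Gamma_1\Gamma_2$, where
$o\Gamma_1$ is the block and $\Gamma_2$ is after $E$. The point $o$ is in or
before $E$, and so are all the passed items. Let $X$ consist of the pending real
items in or before $E$ that are not passed. The path $oX$ ends in $E$. Indeed,
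if $o$ is before $E$ then the pivot belongs to $X$, and if $o$ is in $E$ then
all the items before $E$ are passed. Thus, connecting $oX$ to $\Gamma_2$ costs
at most $D(E)$ more than connecting $o\Gamma_1$ to $\Gamma_2$. Comparing the
plan with $oX\Gamma_2$ and using~\eqref{eq: compare}, we get
$$
\ell-\pi|\Gamma_1|\le 5u+\xi'-\xi+D(E)-\pi|X| .
$$
Now $|\Gamma_1|=s+\lambda+|X|-\lambda'$. Moreover $D(E)\le\ell/4$, because $E$
is a leaf or is heavy for the plan. This gives~\eqref{eq: block}.

Next suppose that $E\subsetneq F$. Then $F$ is not heavy for the plan, so the
arcs of the plan within $F$ cost less than $4D(F)$. This settles inner blocks.
For an entering block, $o$ is before $F$. Write $\Gamma=\Gamma_1\Gamma_2$,
where now $\Gamma_1$ is the part before $F$, and let $z$ be the first item of
$\Gamma_2$, which is in $F$. Let $X$ consist of the pending real items before
$F$ that are not passed. Applying~\eqref{eq: compare} to $X$ followed by the
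first item of $R$ in $F$ gives $c(oXz)\le 5u+\xi'-\xi+D(F)$. Comparing the plan
with $oX\Gamma_2$, we get
$$
c(o\Gamma_1z)-\pi|\Gamma_1|\le 5u+\xi'-\xi+D(F)-\pi|X| .
$$
As $\ell\le c(o\Gamma_1z)+4D(F)$ and $|\Gamma_1|\le s+\lambda+|X|-\lambda'$, we
again obtain~\eqref{eq: block}.
\end{proof}

The next claim shows that a call on a free cluster never gets ahead of the
witness. This is what prevents the loss of a constant factor at each level.

\begin{claim}\label{cl: call}
Suppose that a call on a free cluster $K$ is opened at the $t_0$-th demand, that
all the real items before $K$ have arrived by then, and that at most $3w$ of
them are pending.
(i) If the call is closed in case~\ref{it: dry}, then all the real items of $K$
have arrived.
(ii) If it is completed at the $t$-th demand, then $r_{t_0+1},\dots,r_t$ is a
path of cost greater than $\beta D(K)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl: sweep}(i) and calmness, the opening sweep leaves at most $w$
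real items pending in $K$. Consider the $m$-th demand of the call, which is
demand $t=\tau+m$ overall. One of the following holds:
\begin{enumerate}
\item[(a)] all the real items of $K$ are among $r_1,\dots,r_t$;
\item[(b)] at least $m+w$ of $r_1,\dots,r_t$ are items of the call.
\end{enumerate}
If $r_t$ is after $K$, then (a) holds. Otherwise $r_1,\dots,r_t$ are all in or
before $K$. Those among them that are not items of the call arrived before it
was opened. At most $\tau-W$ of these were taken, and at most $4w$ are pending.
So at least $m+W-4w\ge m+w$ are items of the call.

Under (b), case~\ref{it: dry} does not apply. This proves (i). Now suppose that
the call is completed at its $m$-th demand. As case~\ref{it: dry} does not apply
and the phase is calm, the call has at least $m$ real items. For every
$m'\le m$, either alternative shows that the first $m'$ of them, in the order
of $R$, are among $r_1,\dots,r_{\tau+m'}$. So the first $m$ form a witness for
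the call, whose cost must exceed $\beta D(K)$. They arrived after the $t_0$-th
demand, so they form a subsequence of $r_{t_0+1},\dots,r_t$.
\end{proof}

\begin{lemma}\label{lm: phase}
As long as the blocks of the phase are lucky, \eqref{eq: invariant} holds before
every block, every call on a free cluster satisfies the hypothesis of
Claim~\ref{cl: call}, and the script does not abort. The completed calls on
clusters that are not free have total scale at most $2^i/\Lambda$.
\end{lemma}

\begin{proof}
We use induction on the operations of the phase. At the first block no item is
passed. The position gets inside a heavy unit $U$ only following an entering
block, and this requires that $o$ be before $U$. Each new position contains the
old one or extends further to the right. Hence every heavy unit contributes to
$u'$ in at most one inequality~\eqref{eq: block}, and to $u$ in at most one.

Consider a lucky block. We verify below that after each block, the next values
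of $\xi$ and $\lambda$ satisfy
\begin{equation}\label{eq: next}
\xi_{\rm next}\ge\xi',\qquad \lambda_{\rm next}\le\lambda'+s',
\end{equation}
where $s'$ counts the spurious items taken by the sweeps in between. By
Claim~\ref{cl: any}(iii), calmness, and Claim~\ref{cl: plan}, at most $2w$ fresh
items have been taken, including the current block. Let $\ell^*$ be the total
cost of the covering and entering blocks so far. Summing~\eqref{eq: block}
over them, and using~\eqref{eq: next} and~\eqref{eq: units}, we get
$\frac34\ell^*+\pi\lambda'\le\frac72 b+2\pi w$. Since $\frac72 b/\pi<w+1$,
\begin{equation}\label{eq: sum}
\lambda'\le 3w\qquad\text{and}\qquad \ell^*\le 16b .
\end{equation}

Let $G$ be the larger of $E$ and $F$. The items of the block that are before $G$
precede the pivot. So, just before the block, at most $h-1+\lambda'\le W$
pending real items were before $G$. By~\eqref{eq: lag}, one of $r_1,\dots,r_t$
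is not before $G$. By Proposition~\ref{pr: order}, all the real items before $G$
precede it on $R$, and therefore they have arrived.

If no call follows the block, then the next position is the leaf $E$. If calls
follow and the last one is not on a free cluster, then the block is not covering
and the next position is contained in $F$. In both cases $\xi_{\rm next}=\xi'$,
$\lambda_{\rm next}=\lambda'$, and the passed real items have arrived. Any free
cluster $K$ on which one of these calls is opened contains $G$, so
Claim~\ref{cl: call} applies to it. If the last call is on such a cluster $K$,
then by part (i) of that claim the real items of $K$ have arrived when it is
closed. Applying Claim~\ref{cl: sweep}(i) to the closing sweep
gives~\eqref{eq: next}. The summation that proved~\eqref{eq: sum}, with this
sweep included, gives $\lambda_{\rm next}\le 3w$. So~\eqref{eq: invariant} is
maintained.

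It remains to bound the counter. Covering and entering blocks advance it by at
most $16\Lambda b$. Completed calls on free clusters advance it by at most
$\Lambda b$, because the parts of $R$ given by Claim~\ref{cl: call}(ii) are
disjoint. Every other advance belongs to a heavy unit $U$, and is due to an inner
block or to a completed call within $U$. The advances that belong to $U$ are
consecutive. If one of them reaches a multiple of $2D(U)$, then a call is opened
on a proper ancestor of $U$, so it is the last one. Thus all but the last sum to
less than $2D(U)$. The last is at most $4\Lambda D(U)$ if it is due to a block,
and at most $D(U)$ if it is due to a call. By~\eqref{eq: units}, the counter
never exceeds $18\Lambda b+b/2<\smax$. Finally, the completed calls within $U$
advance it by at most $3D(U)$. So their total scale, over all $U$, is at most
$b/(\Lambda\beta)=2^i/\Lambda$.
\end{proof}

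\begin{lemma}\label{lm: mass}
The scripts that never abort and have total loss at most $(1+1/L)2^i$ have total
initial weight at least $e^{-L^3}$.
\end{lemma}

\begin{proof}
Draw a tape and use its good schedule. Consider a phase, conditioned on the
earlier tosses. Up to and including its first unlucky block,
Claim~\ref{cl: plan} applies. Thus every plan has at least $h$ items. Every item
for which a coin is tossed in a lucky block is taken, so at most $2w$ coins are
tossed for spurious items. The probability that one of them is heads is at most
$2w/(4w+1)<\frac12$. There are at most $N$ blocks. The probability that one of
them begins with $h$ tails is $0$ if $w=0$, and otherwise it is at most
$Ne^{1-L/5}\le\frac14$. Hence all the blocks of all the phases are lucky with
probability at least $4^{-L^2}$. There are at most $(N+1)^{2L^2}$ schedules, so
the corresponding scripts have weight at least $(2N+2)^{-2L^2}\ge e^{-L^3}$.

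Such a script does not abort. The parts of $R$ given by Claim~\ref{cl: call}(ii)
are disjoint across all the phases, so its completed calls on free clusters have
total scale at most $b/\beta=2^i$. By Lemma~\ref{lm: phase} and
Claim~\ref{cl: any}(ii), its other calls have total scale at most
$L^2(2^i/\Lambda+L\smax)\le 2^i/L$.
\end{proof}

We can now prove the main theorem.

\begin{proofof}{Theorem~\ref{thm: main}}
We show by induction on $i$ that the expected cost is at most $A_i2^i$, where
$A_{-1}=0$ and $A_i=(1+3/L)A_{i-1}+O(L^6)$. As $i\le L$, this gives
$A_i=O(L^7)$.

Every call is on a cluster of level less than $i$. Its instance is determined by
the input and the script, and by case~\ref{it: complete} it has a witness of cost
at most $\beta D(K)$. So the induction hypothesis applies. Running the call and
returning to the last item taken costs at most $(A_{i-1}+1)D(K)$ in expectation.
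The items of an open call have not been taken, so by Claim~\ref{cl: any}(i) the
algorithm meets all the demands.

Let $Z_t$ be the total weight after the $t$-th demand, where $Z_0=1$. By
Lemma~\ref{lm: mass},
$$
\ln(1/Z_T)\le \eta(1+1/L)2^i+L^3=(1+2/L)L^4 .
$$
By induction on $t$, the current script is distributed in proportion to the
current weights, and at a demand $t>1$ we draw a script with probability
$1-Z_t/Z_{t-1}\le\ln(Z_{t-1}/Z_t)$. So the expected number of draws is at most
$2L^4$. Let $\ell_t$ be the loss at the $t$-th demand of the script that we
follow after the update. Then $E[e^{\eta\ell_t}]\le Z_{t-1}/Z_t$. By Jensen's
inequality,
$$
\sum_t E[\ell_t]\le\frac1\eta\ln(1/Z_T)\le(1+2/L)2^i .
$$

Charge to each draw the cost of visiting all the items that the drawn script
ever takes, and the cost of its open call. By Claim~\ref{cl: any}(iii), this is
$O(L^22^i)+(A_{i-1}+1)\smax$. All the remaining cost is due to calls that are
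opened by the script being followed. The expected total is at most
$$
(A_{i-1}+1)\left((1+2/L)2^i+2L^4\smax\right)+O(L^62^i).
$$
As $2L^4\smax=80\cdot2^i/L^2\le 2^i/L$, the recurrence follows.
\end{proofof}

\section{Tight Bounds for Bounded $\Delta$}

When all the round trips are comparable, we need neither recursion nor advice.
In this section $k\ge 2$.

\begin{theorem}\label{thm: bounded}
There is a deterministic polynomial time $O(\Delta\log k)$-competitive algorithm
for reordering buffer management with asymmetric costs.
\end{theorem}

Scale $d$ so that the smallest round trip is $1$. For items of different colors
put $\delta(y,z)=\min\{d(y,z),1\}$. For distinct items of the same color put
$\delta(y,z)=0$ if $y$ arrives first, and $\delta(y,z)=1$ otherwise. Then
$\delta$ obeys the triangle inequality, $d\le\Delta\delta$, and the
$\delta$-cost of $\OPT$ is at most its true cost. So it suffices to be
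$O(\log k)$-competitive with respect to $\delta$, which we call {\em length}.
Distinct items satisfy $\delta(y,z)+\delta(z,y)\ge 1$. Hence a walk of length
less than $1$ never returns to an item. In particular, for each number of items,
a shortest path among those of length less than $1$ can be found by dynamic
programming.

\begin{lemma}\label{lm: round}
Consider tracking instances in which at most $t+k-1$ items arrive before the
$t$-th demand. There is a deterministic polynomial time algorithm that travels a
length of $O(\log k)$ and meets the demands until it gives up. It gives up only
if the instance so far has no witness of length at most $1/24$.
\end{lemma}

\begin{proof}
The algorithm serves every item that it takes. It keeps an integer $\tilde W$,
initially $0$, and works in phases. In a phase, $w=\lfloor\tilde W/5\rfloor$,
$h=3w+1$, and $\pi=1/(12(w+1))$. The value $\val(G)$ of a path $G$ is $\pi|G|$
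minus its length. Let $H$ be the path taken so far in the phase. While a demand
is unmet, do the following. If $\tilde W\ge k$, give up. Otherwise, find a path
$G=H\Gamma$ of maximum value, where $\Gamma$ consists of pending items and adds a
length of at most $1/2$. If $|\Gamma|\ge h$ and $G$ has length at most $1/8$,
take the first $h$ items of $\Gamma$. If not, end the phase: sweep all the items
twice with budget $3/4$, and increase $\tilde W$ by $\lceil(w+1)/2\rceil$. A
phase costs $O(1)$ and multiplies $\tilde W+1$ by at least $1.1$. So the total
length is $O(\log k)$.

Suppose that the algorithm gives up although there is a witness $R$ of length at
most $1/24$. Let $W$ be the number of spurious items taken before the current
phase. We prove by induction that $W\ge\tilde W$. This is a contradiction,
because~\eqref{eq: lag} holds at every unmet demand, and then at most $k$ items
are pending.

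Ignore the items taken in earlier phases. Call the phase calm if no path of
length at most $3/4$ contains more than $w$ spurious items that have arrived.
The proof of Claim~\ref{cl: sweep} applies here with $B=3/4$. So it suffices to
show that a calm phase with $W\ge\tilde W$ does not end. For a real item $r$, let
$\nu(r)$ be the number of real items up to $r$ on $R$, and let $x(r)$ be the
length of $R$ up to $r$. We maintain a real item $a$, and an extension $H^+$ of
$H$ by pending items that ends at $a$, such that:
\begin{enumerate}
\item[(a)] the real items up to $a$ have all arrived, and at most $3w$ of them
are pending;
\item[(b)] $H^+$ has length at most $1/8$, and $\val(H^+)\ge\pi\nu(a)-x(a)$.
\end{enumerate}
Initially $H^+$ is empty, and $a$ is a placeholder preceding $r_1$ with
$\nu(a)=x(a)=0$. As there are no short cycles, real items appear on $H^+$, and on
every candidate for $G$, in the order of $R$.

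At an unmet demand, one candidate for $G$ is $H^+$ followed by all the real items
after $a$ on $R$ that have arrived. So $\val(G)\ge\pi\nu-1/24$, where $\nu$ is the
number of real items that have arrived. The length of $G$ is at most $5/8$, so
$G$ has at most $w$ spurious items. It follows that its length is at most
$1/24+\pi w\le 1/8$, and that it omits at most
$\lfloor w+(w+1)/2\rfloor\le 2w$ of the $\nu$ real items. By~\eqref{eq: lag},
$\Gamma$ has at least $W+1-2w\ge h$ real items. So the phase does not end.

Let $a'$ be the $h$-th real item of $\Gamma$, and write $G=G_1G_2$, where $G_1$
ends at $a'$. By (a), $a'$ follows $a$ on $R$. It is among the first
$h+2w\le W+1$ pending real items, so by~\eqref{eq: lag} all the real items up to
$a'$ have arrived. After we take $h$ items, those that remain pending are at most
$w$ items of $G_1$ and at most $2w$ items omitted by $G$. Finally, let $H'$ be
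$H^+$ followed by the real items after $a$ up to $a'$. The walk $H'G_2$ has length
less than $1/2$, so it is a path and a candidate for $G$. Therefore
$\val(G_1)\ge\val(H')\ge\pi\nu(a')-x(a')$. Thus (a) and (b) hold for $a'$ and
$G_1$.
\end{proof}

To deal with old items we use cycle covers, as in~\cite{FGM82}.

\begin{claim}\label{cl: cover}
Given a set of items and $\ell\ge 1$, we can find in polynomial time a path of
length $O(\ell)$ that contains at least as many of these items as any path of
length at most $\ell$.
\end{claim}

\begin{proof}
We may assume that the best such path has at least two items. View a permutation
of the items as a collection of cycles, which covers all the items except its
fixed points. Maximize the number of covered items over the doubly stochastic
matrices of length at most $\ell+1$. The optimum is at least the required number.
It is attained at a convex combination $(1-\theta)C_1+\theta C_2$ of two
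permutations, where $C_1$ is the shorter. Every cycle has length at least $1$, so
the cycles of a permutation can be joined into a tour at most twice as long. Take
the tour of $C_1$. Shortcut the tour of $C_2$ to the $g$ items that $C_1$ does not
cover, and add its shortest segment of $\lceil\theta g\rceil$ items. By averaging,
this segment has length at most $2(\ell+1)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm: bounded}}
We work in rounds. Suppose that a round begins with $p\le k-1$ old items in the
buffer. We run the algorithm of Lemma~\ref{lm: round} on the new items, with a
demand after each arrival from the $(k-p)$-th on. When it gives up, we serve an
arbitrary item and the round is complete. Put $J=\lceil\log_2k\rceil$. After round
$q$, for each $j<J$ such that $2^j$ divides $q$, we apply Claim~\ref{cl: cover}
with $\ell=2^j$ to the unserved items of the last $2^j$ rounds, and serve the
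resulting path. If $2^J$ divides $q$, we empty the buffer. The amortized length
per round is $O(\log k)$.

Consider a complete round $q+1$. Partition the rounds after the last multiple of
$2^J$, up to round $q$, into dyadic intervals $I$ of decreasing size. Suppose
first that for some $I$, $\OPT$ pays more than $|I|$ from the beginning of $I$
through round $q+1$. This period has at most $2|I|$ rounds, so $\OPT$ pays at
least $1/2$ per round in it. Otherwise, for every $I$, the items of $I$ that
$\OPT$ outputs by the end of round $q+1$ lie on a path of length at most $|I|$. So
we served at least as many items of $I$ before round $q+1$ began. It follows that
$\OPT$ holds at least $p$ old items throughout this round. Its outputs of new items
then provide a witness, and by Lemma~\ref{lm: round} it pays more than $1/24$ in
this round.

Thus every complete round ends a period in which $\OPT$ pays at least $1/24$ per
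round. Choosing such periods greedily, from the last round backward, shows that
the number of complete rounds is at most $24$ times the cost of $\OPT$. The final
incomplete round and the final emptying of the buffer add a length of $O(k)$.
\end{proofof}

\begin{theorem}\label{thm: lower}
There are costs in $\{0,1\}$, with $\Delta\le 2$ and $O(\log k)$ colors, for which
no randomized algorithm has a competitive ratio below
$\frac14\lfloor\log_2k\rfloor$.
\end{theorem}

\begin{proof}
Put $m=\lfloor\log_2k\rfloor$. Arrange the colors in layers
$\{a_0,b_0\},\{f_0\},\dots,\{a_{m-1},b_{m-1}\},\{f_{m-1}\}$. A change to a later
layer is free, and every other change costs $1$. For $i=0,\dots,m-1$, stage $i$
presents $2^i$ items of color $a_i$, then $2^i$ items of color $b_i$, and then
$k-2^{i+1}$ items of color $f_i$. It ends with $k$ items of a uniformly random
color $g_i\in\{a_i,b_i\}$.

An offline solution outputs the colors $g_0,f_0,g_1,f_1,\dots$ in this order, and
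then the remaining colors in the order of their layers. An item of stage $i$
overtakes at most $(2^{i+1}-1)+(k-2^{i+1})=k-1$ items, so this is feasible. It
costs at most $2$, including the change to $g_0$.

An online algorithm outputs one of the first $k$ items of stage $i$ before it sees
$g_i$. With probability at least $1/2$, the first such item has a color $y\ne g_i$,
and then $d(y,g_i)=1$. The algorithm also outputs one of the last $k$ items of the
stage before the next stage begins. So it pays at least $m/2$ in expectation.
Independent repetitions of the construction eliminate the additive constant.
\end{proof}

\section{Concluding Remarks}

We do not know whether the dependence on $n$ and $\Delta$ in
Corollary~\ref{cor: main} is necessary. It is consistent with our results that the
competitive ratio is $\Theta(\log k)$ for asymmetric costs in general, even for
deterministic algorithms. The number of colors enters in two places: the length
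of an epoch, and the decomposition, which is drawn before the input is seen. We
made no attempt to reduce the exponent $19$.

The general algorithm solves path problems exactly and simulates exponentially
many scripts, so it does not yield an efficient offline approximation.
Theorem~\ref{thm: bounded} does yield one, with a factor of $O(\log k)$ for bounded
$\Delta$. By Theorem~\ref{thm: lower}, a better factor in this case must use
knowledge of the future. Whether the constant factor of~\cite{AR13a} extends to it
remains open.

\begin{thebibliography}{99}

\bibitem{ACER11}
A.~Adamaszek, A.~Czumaj, M.~Englert, and H.~R\"acke.
\newblock Almost tight bounds for reordering buffer management.
\newblock In {\em Proc. of STOC}, 2011.

\bibitem{ABZ02}
M.~Andrews, M.~A. Bender, and L.~Zhang.
\newblock New algorithms for disk scheduling.
\newblock {\em Algorithmica}, 32(2):277--301, 2002.

\bibitem{AHW25}
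S.~Assadi, G.~Hoppenworth, and N.~Wein.
\newblock Covering approximate shortest paths with DAGs.
\newblock In {\em Proc. of STOC}, 2025.

\bibitem{AIMR15}
N.~Avigdor-Elgrabli, S.~Im, B.~Moseley, and Y.~Rabani.
\newblock On the randomized competitive ratio of reordering buffer management
with non-uniform costs.
\newblock In {\em Proc. of ICALP}, 2015.

\bibitem{AR13a}
N.~Avigdor-Elgrabli and Y.~Rabani.
\newblock A constant factor approximation algorithm for reordering buffer
management.
\newblock In {\em Proc. of SODA}, 2013. arXiv:1202.4504.

\bibitem{AR13b}
N.~Avigdor-Elgrabli and Y.~Rabani.
\newblock An optimal randomized online algorithm for reordering buffer management.
\newblock In {\em Proc. of FOCS}, 2013. arXiv:1303.3386.

\bibitem{BNW22}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
\newblock Negative-weight single-source shortest paths in near-linear time.
\newblock In {\em Proc. of FOCS}, 2022.

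\bibitem{BB00}
A.~Blum and C.~Burch.
\newblock On-line learning and the metrical task system problem.
\newblock {\em Machine Learning}, 39(1):35--58, 2000.

\bibitem{BFHL25}
K.~Bringmann, N.~Fischer, B.~Haeupler, and R.~Latypov.
\newblock Near-optimal directed low-diameter decompositions.
\newblock arXiv:2502.05687, 2025.

\bibitem{ER17}
M.~Englert and H.~R\"acke.
\newblock Reordering buffers with logarithmic diameter dependency for trees.
\newblock In {\em Proc. of SODA}, 2017.

\bibitem{ERW10}
M.~Englert, H.~R\"acke, and M.~Westermann.
\newblock Reordering buffers for general metric spaces.
\newblock {\em Theory of Computing}, 6:27--46, 2010.

\bibitem{EW05}
M.~Englert and M.~Westermann.
\newblock Reordering buffer management for non-uniform cost models.
\newblock In {\em Proc. of ICALP}, 2005.

\bibitem{FGM82}
A.~M. Frieze, G.~Galbiati, and F.~Maffioli.
\newblock On the worst-case performance of some algorithms for the asymmetric
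traveling salesman problem.
\newblock {\em Networks}, 12(1):23--39, 1982.

\bibitem{GS07}
I.~Gamzu and D.~Segev.
\newblock Improved online algorithms for the sorting buffer problem.
\newblock In {\em Proc. of STACS}, 2007.

\bibitem{GVW10}
S.~Geulen, B.~V\"ocking, and M.~Winkler.
\newblock Regret minimization for online buffering problems using the weighted
majority algorithm.
\newblock In {\em Proc. of COLT}, 2010.

\bibitem{KP06}
R.~Khandekar and V.~Pandit.
\newblock Online sorting buffers on line.
\newblock In {\em Proc. of STACS}, 2006.

\bibitem{KR17}
M.~Kohler and H.~R\"acke.
\newblock Reordering buffer management with a logarithmic guarantee in general
metric spaces.
\newblock In {\em Proc. of ICALP}, 2017.

\bibitem{RSW02}
H.~R\"acke, C.~Sohler, and M.~Westermann.
\newblock Online scheduling for sorting buffers.
\newblock In {\em Proc. of ESA}, 2002.

\end{thebibliography}
\end{document}
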